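\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,bm,enumerate}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pts}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The topological grading on bordered Floer homology]{A short construction of the topological grading on bordered Heegaard Floer homology}
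\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Ramos graded bordered Heegaard Floer homology by homotopy classes of nonvanishing vector fields. We give a short proof of their theorems. The gradings on the algebra and on both modules come from one computation of a relative Euler number, which also recovers the closed case.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer complex $\CF(Y)$ of a closed oriented 3-manifold, introduced by Ozsv\'ath and Szab\'o~\cite{os1}, has a relative grading in each Spin$^c$ structure. Gripp and Huang~\cite{gh} lifted it to an absolute grading $\widetilde{\gr}$ with values in the set $\Vect(Y)$ of homotopy classes of nonvanishing vector fields. Huang and Ramos~\cite{hr} then extended this grading to the bordered theory of Lipshitz, Ozsv\'ath and Thurston~\cite{lot}. Here we give a simpler proof of that extension.

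The bordered theory assigns a differential algebra $\A(F)$ to a parametrized closed surface $F$. To a 3-manifold $Y$ with boundary $F$, presented by a bordered Heegaard diagram, it assigns a right $\A_\infty$-module $\CFA(Y)$ over $\A(F)$ and a left differential module $\CFD(Y)$ over $\A(-F)$. When $\partial Y_1=F=-\partial Y_2$, there is a homotopy equivalence
\[
\Phi:\CFA(Y_1)\boxtimes\CFD(Y_2)\to\CF(Y_1\cup_F Y_2),
\]
where $\boxtimes$ is the box model of the derived tensor product.

Let $G(F)$ be the groupoid of homotopy classes of nonvanishing vector fields on $F\times[0,1]$ with standard boundary values, and let $S(Y)$ be the corresponding set for $Y$; see \S\ref{sub:groupoid} and \S\ref{sub:set}. Gluing a collar gives a right action of $G(F)$ and a left action of $G(-F)$ on $S(Y)$. The group $\pi_3(S^2)\cong\Z$ acts on all these sets, with generator $\lambda$. We prove the following three statements, which are Theorems 1.1, 1.3 and 1.4 of~\cite{hr}.

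\begin{thm}\label{thm:alg}
The generators of $\A(F)$ have gradings in $G(F)$ such that:
\begin{enumerate}
\item $\gr(ab)=\gr(a)\gr(b)$ whenever $ab\neq0$;
\item every term of $\partial a$ has grading $\lambda^{-1}\gr(a)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:mod}
The generators of $\CFA(Y)$ and $\CFD(Y)$ have gradings in $S(Y)$ such that:
\begin{enumerate}[(a)]
\item in $\CFA(Y)$, every term of $m_{l+1}(\xx,a_1,\dots,a_l)$ has grading
\[\lambda^{l-1}\gr(\xx)\gr(a_1)\cdots\gr(a_l);\]
\item in $\CFD(Y)$, the differential multiplies gradings by $\lambda^{-1}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:pair}
Suppose that $\partial Y_1=F=-\partial Y_2$. Gluing vector fields defines a map $\Psi:S(Y_1)\otimes_{G(F)}S(Y_2)\to\Vect(Y_1\cup_FY_2)$, and every generator $\xx_1\otimes\xx_2$ of the box tensor product satisfies
\[
\widetilde{\gr}(\Phi(\xx_1\otimes\xx_2))=\Psi(\gr(\xx_1)\otimes\gr(\xx_2)).
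\]
\end{thm}

The proof in~\cite{hr} treats the algebra by a case analysis of nested, interleaved and abutting Reeb chords. It treats the modules by building auxiliary closed Heegaard diagrams, modifying the domains in them, and applying the theorem of~\cite{gh}. That theorem is in turn proved by cutting a domain into embedded layers and following framings through their corners.

Two observations let us omit all of this. First, the crossings of a strand diagram never have to be drawn. We move its initial points to its final points in order, and record the crossings as a power of $\lambda$. Multiplicativity then follows from the convexity of the space of ordered configurations on a line. Second, our vector fields can be kept tangent to the compressing discs of the Heegaard diagram. The difference between two of them is then a count of zeros on the Heegaard surface. This count is linear in the domain, and its terms are those of the index formula of~\cite{lip,lot}. We use the definition of $\widetilde{\gr}$ from~\cite{gh}, but no result of~\cite{gh} or~\cite{hr}.

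\begin{rmk}
The sets $G(F)$ and $S(Y)$, the vector fields of Heegaard generators, and the argument for Theorem~\ref{thm:pair} are those of~\cite{hr}. So are the ideas of viewing a strand diagram as a tangle and of prolonging a domain past the boundary. Our fields for algebra generators are defined differently, and we do not compare them with theirs.

Lemma~\ref{lem:euler} is a form of a known principle due to Dufraine~\cite{du}; see also~\cite[Prop.~3.1]{hr} and Lescop~\cite{le1}. Lescop~\cite{le2} used it to compare the fields of different generators in rational homology spheres. Completing a domain by pieces of compressing discs goes back to~\cite{os1,gh}, and the count of zeros in \S\ref{sub:index} parallels the formula for $c_1$ in~\cite[Prop.~7.5]{os2}. The bubbles of \S\ref{sub:grading} are modelled on the scanning maps of Segal~\cite{se} and McDuff~\cite{mc}.
\end{rmk}

In \S\ref{sec:alg} we establish a formula comparing two vector fields and use it to prove Theorem~\ref{thm:alg}. In \S\ref{sec:mod} the same formula gives both parts of Theorem~\ref{thm:mod}. Theorem~\ref{thm:pair} is proved in \S\ref{sec:pair}. Throughout, homotopies are relative to the boundary, boundaries are oriented with the outward normal first, and continuous fields are smoothed when necessary.

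\section{Grading the algebra}\label{sec:alg}

\subsection{The strand algebra}\label{sub:strand}
We recall what we need from~\cite[Ch.~3]{lot}. The surface $F$ is described by a pointed matched circle $\ZZ=(Z,\pts,M,z)$. Here $Z$ is an oriented circle, $\pts\subset Z$ is a set of $4k$ points, $M:\pts\to[2k]=\{1,\dots,2k\}$ is two-to-one, and $z$ is a basepoint. The orientation orders $Z\setminus z$.

A \emph{section} is a subset of $\pts$ on which $M$ is injective. A \emph{strand diagram} is a triple $(S,T,\phi)$, where $S$ and $T$ are sections and $\phi:S\to T$ is a bijection with $\phi(c)\ge c$. Let $\inv\phi$ be its number of inversions. The product of $(S,T,\phi)$ and $(T,U,\psi)$ is $(S,U,\psi\phi)$ if $\inv\psi\phi=\inv\phi+\inv\psi$, and all other products vanish. The differential of $(S,T,\phi)$ is a sum of diagrams $(S,T,\phi')$ with $\inv\phi'=\inv\phi-1$.

A generator of $\A(F)$ over $\Z/2$ is the sum of all diagrams with given non-horizontal strands and given $M(S)$. These diagrams differ by moving horizontal strands between matched points. We call $M(S)$ and $M(T)$ the initial and final idempotents of the generator.

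A class $\eta\in H_1(Z\setminus z,\pts)$ is determined by its boundary. Let $m(c,\eta)$ be the average multiplicity of $\eta$ on the two sides of $c\in\pts$. Extend $m$ bilinearly and put $L(\eta,\eta')=m(\partial\eta,\eta')$. The sum defining $L(\eta,\eta)$ telescopes to zero, so $L$ is antisymmetric. For a diagram $a=(S,T,\phi)$, let $[a]$ be the class with boundary $T-S$, and set
\begin{equation}\label{eq:iota}
\begin{aligned}
\iota(a)&=\inv\phi-m(S,[a]),\\
\iota(a_1,\dots,a_l)&=\sum_j\iota(a_j)+\sum_{i<j}L([a_i],[a_j]).
\end{aligned}
\end{equation}
A horizontal strand at $c$ crosses exactly $m(c,[a])$ other strands. Hence $[a]$ and $\iota(a)$ depend only on the generator containing $a$.

\subsection{The grading groupoid}\label{sub:groupoid}
Choose a self-indexing Morse function $f$ on $F$ with one minimum, one maximum and saddles $p_1,\dots,p_{2k}$, such that $Z$ is the oriented boundary of $\{f\ge3/2\}$ and the unstable arc of $p_i$ meets $Z$ in $M^{-1}(i)$. Let $v$ be a gradient-like field. We regard it as a section of $TF\oplus\R\partial_t$. A path of sections of this bundle is the same as a vector field on $F\times[0,1]$.

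In~\cite[\S2.1]{gh}, the gradient on a closed 3-manifold is modified in a ball around a trajectory from the minimum to the maximum. The new field is nonvanishing and invariant under rotations about the trajectory. We call this the \emph{basepoint ball}. On a disc around the trajectory through $z$, replace $v$ by the restriction of that field to a meridian disc of the ball. Its formula will play no role, because any two fields that we compare agree there.

For $\bs\subset[2k]$, put
\[
v_\bs=v+\sum_{i\in\bs}\varphi_i\,\partial_t-\sum_{i\notin\bs}\varphi_i\,\partial_t,
\]
where $\varphi_i$ is a bump function at $p_i$.

\begin{definition}
The objects of $G(F)$ are the subsets of $[2k]$. For $|\bs|=|\bt|$, the morphisms from $\bs$ to $\bt$ are the homotopy classes of paths of nonvanishing sections from $v_\bs$ to $v_\bt$. They are composed by concatenation, from left to right.
\end{definition}

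As in~\cite{hr}, $\lambda$ acts on a homotopy class by inserting a map $S^3\to S^2$ of Hopf invariant $-1$ in a small ball. This action commutes with gluing.

We choose $v$ together with the following coordinates, away from the basepoint disc.
\begin{itemize}
\item Above an arc $J\subset Z$ containing $\pts$ there is a strip $Q=J\times[0,4]$ with coordinates $(y,u)$, in which $du(v)>0$. The points of $\pts$ are at distance at least $5$ from each other and from $\partial J$. The frame $(\partial_t,\partial_y,\partial_u)$ is positive.
\item The unstable arc of $p_i$, cut off at $u=4$, is an arc $K_i$ meeting $Q$ in two vertical segments. It is the core of a band $N_i$ with a normal coordinate $y_i\in[-2,2]$, such that $dy_i(v)=-y_i$. In $Q$ we have $y_i=\pm(y-c)$ near $c\in M^{-1}(i)$. The bands are disjoint, and $\varphi_i$ is supported in the interior of $N_i\setminus Q$.
\end{itemize}

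\subsection{Comparing two vector fields}\label{sub:compare}
Let $w$ and $w'$ be nonvanishing fields on a compact connected oriented 3-manifold $X$ that agree on $\partial X$. Let $E=TX/\R w'$, oriented so that $w'$ followed by $E$ is positive. Let $\sigma$ be the image of $w$ in $E$, and let $\Lambda$ be the set where $w$ and $w'$ point in opposite directions.

We call $\Lambda$ \emph{regular} if $\sigma$ vanishes transversely along it. It is then a link, and $d\sigma$ identifies its normal bundle with $E$, which orients it. If $N$ is a thin tubular neighborhood of $\Lambda$, then $\sigma\ne0$ on $\partial N$. For a 2-chain $C$ with $\partial C=\Lambda$, let $\eu(C)$ be the Euler number of $E$ on $C\setminus N$ relative to $\sigma|_{\partial N}$. It depends only on the class of $C$ in $H_2(X,\Lambda)$.

\begin{lemma}\label{lem:euler}
If $\Lambda$ is regular and $\partial C=\Lambda$, then $[w]=\lambda^{\eu(C)}[w']$.
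\end{lemma}

\begin{proof}
Suppose first that $w'$ is constant on a ball containing $C$, and that $w=w'$ outside the ball. Then $w$ defines a map $S^3\to S^2$. The projection $S^2\to E$ reverses orientation at $-w'$ and preserves it at $w'$. So $\Lambda$ is the fiber over $-w'$ with reversed orientation. For a small generic $\delta\in E$, the zeros of $\sigma-\delta$ outside $N$ form the fiber over a point near $w'$. Thus $\eu(C)$ is minus the Hopf invariant, as required.

In general, the Pontryagin--Thom construction shows that $[w]$ is determined by $w'$ and the cobordism class of $\Lambda$, where links and cobordisms are framed by identifying their normal bundles with $E$; compare~\cite[\S2.1]{le1}. Represent the class of $C$ by an embedded Seifert surface $P$. Applying $d\sigma$ to the inward normal of $\Lambda$ in $P$ gives a section of $E|_\Lambda$. Extend it to a section $s$ over $P$ with nondegenerate zeros. Their signs add up to $\eu(C)$.

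Remove a small disc around each zero and push the rest of $P$ into $X\times[0,1]$. This gives a cobordism from $\Lambda$ to the boundaries of the discs. Frame it by sending the normal of $P$ in $X$ to $s$. On $\Lambda$ this is the given framing, up to a quarter turn. Each small circle lies in a ball and bounds a disc whose Euler number is the sign of its zero. The first case applies to each of them.
\end{proof}

We will compute $\eu(C)$ when $C$ is made of a domain $B$ in an oriented surface $\Sigma\subset X$ and pieces of finitely many discs, called \emph{walls}. A wall meets $\Sigma$ only in its boundary, and this intersection is its \emph{foot}. The feet form a graph $\Gamma$, and $B$ is an integer combination of the components of $\Sigma\setminus\Gamma$. Let $n_p(B)$ be the average multiplicity of $B$ in the sectors at $p$.

A metric makes $E$ a complex line bundle. The fourth power of a unit vector in $E^{\otimes4}$ depends only on the real line it spans, so we may speak of the fourth power of a line. Two distinct lines have the same fourth power exactly when they are perpendicular.

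\begin{prop}\label{prop:count}
Assume that $\Lambda$ is regular and transverse to $\Sigma$, and that $\Lambda=\partial(B+C')$ for a 2-chain $C'$ in the walls. Assume that near each $p\in\Lambda\cap\Sigma$ the graph $\Gamma$ is a smooth arc or two transverse arcs. Let $q$ be a section of $E^{\otimes4}$ over $\Sigma$ and the walls, with finitely many zeros, such that on the walls $q\ne0$ and $\sigma^4\in\R_{\ge0}\,q$. Then $[w]=\lambda^n[w']$, where
\[
n=\tfrac14\,q(B)-\sum_{p\in\Lambda\cap\Sigma}\sgn(p)\,n_p(B).
\]
Here $q(B)$ counts the zeros of $q$ with their indices and the multiplicities of $B$, and $\sgn(p)$ is the intersection sign of $\Lambda$ with $\Sigma$.
\end{prop}

\begin{proof}
The number $4\eu(B+C')$ is the Euler number of $E^{\otimes4}$ relative to $\sigma^4$. On the walls, $q$ has no zeros and agrees with $\sigma^4$ along $\partial N$ up to a positive factor. It remains to correct $q$ on a small circle in $\Sigma$ around each $p\in\Lambda\cap\Sigma$.

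The graph $\Gamma$ cuts this circle into $d=2$ or $d=4$ arcs. To first order, $\sigma$ is an isomorphism $T_p\Sigma\to E_p$ of sign $\sgn(p)$. If $d=4$, it sends the two branches of $\Gamma$ to distinct lines with the same fourth power, hence to perpendicular lines. So along each counterclockwise arc, $\sigma^4$ makes $4\sgn(p)/d$ turns relative to $q$. In the boundary of $\Sigma\setminus N$ the arcs run clockwise. Replacing $q$ by $\sigma^4$ on them therefore adds $-4\sgn(p)/d$ zeros to each sector, and $-4\sgn(p)n_p(B)$ zeros to $B$. Now apply Lemma~\ref{lem:euler}.
\end{proof}

Let $W$ be a surface with a tubular neighborhood and a normal coordinate $y$, and fix a sign $\epsilon$. A field $w$ is \emph{adapted} to $W$ if $dy(w)=\epsilon y$ on the neighborhood. This is an affine condition. An adapted field is tangent to $W$ and can vanish only on $W$.

\begin{lemma}\label{lem:adapted}
If $w$ and $w'$ are both adapted to $W$, then $\Lambda$ meets the neighborhood only in $W$. After a small perturbation of $w$ through adapted fields, $\Lambda$ is regular there and transverse in $W$ to a given finite set of curves.
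\end{lemma}

\begin{proof}
Suppose that $w=-rw'$ at a point, with $r>0$. Applying $dy$ gives $(1+r)y=0$, so the point lies on $W$. There the derivative of $\sigma$ across $W$ has $y$-component $\epsilon(1+r)\ne0$. It therefore suffices that $\pi$ be a regular value of the angle from $w'$ to $w$, on $W$ and on the curves. By Sard's theorem this holds after a small rotation of $w$ within $W$, which we extend by a cutoff in $y$. No change is needed where these conditions already hold.
\end{proof}

\subsection{Construction of the grading}\label{sub:grading}
Let $S\subset J$ be a finite set whose points are at distance at least $5$ from each other and from $\partial J$. We insert a \emph{bubble} into $v_\emptyset$ above each point of $S$:
\begin{equation}\label{eq:bubble}
w_S=v_\emptyset+\sum_{c\in S}2\chi_c\,\big((u-2)\partial_t-(y-c)\partial_y-v\big).
\end{equation}
Here $\chi_c$ is a fixed radial bump function, centered at $(c,2)\in Q$, equal to $1$ at the center and supported in the unit disc. Since $(\partial_t,\partial_y,v)$ is a frame on $Q$, the field $w_S$ is nonvanishing, and in $Q$ it is opposite to $v$ exactly at the centers.

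On $N_i$ we use the word adapted for the condition $dy_i(w)=-y_i$. Every $v_\bs$ is adapted, and so is $w_S$ when $S\subset\pts$. For $c\in\pts$, let $N(c)$ be the band $N_{M(c)}$ with the part of $Q$ above the point matched to $c$ removed.

\begin{lemma}\label{lem:emit}
For each section $S$, there is a path $e_S$ of nonvanishing adapted fields from $v_{M(S)}$ to $w_S$ that is stationary outside $\bigcup_{c\in S}N(c)$. It is unique up to homotopy.
\end{lemma}

\begin{proof}
Let $\tau$ be the tangent to the core of $N(c)$, pointing towards the end at $c$. Along the core both fields lie in the plane spanned by $\tau$ and $\partial_t$. Their directions run through
\[
v_{M(S)}:\ -\tau,\ \partial_t,\ \tau;\qquad\quad
w_S:\ -\tau,\ -\partial_t,\ \tau,\ -\partial_t,\ -\tau,\ \partial_t,\ \tau.
\]
The total angles are equal. So the two fields are homotopic on the core, relative to its ends, through nonvanishing fields in this plane. The space of such homotopies is contractible. To extend one to the band, correct the linear interpolation between the two fields using a cutoff in $y_{M(c)}$. The adapted extensions form a convex set, and all of them are nonvanishing.
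\end{proof}

Let $S$ and $T$ be sections of the same size. Move the points of $S$ linearly to those of $T$, preserving their order, and call the moving set $S(t)$. Its points stay at distance at least $5$. We call the path $t\mapsto w_{S(t)}$ the \emph{slide}, and define
\[
\theta(S,T)=[\,e_S\cdot(\text{slide from $S$ to $T$})\cdot e_T^{-1}\,]\in G(F).
\]
The ordered configurations with this spacing form a convex set. Hence
\begin{equation}\label{eq:theta}
\theta(S,T)\,\theta(T,U)=\theta(S,U),\qquad\theta(S,S)=1.
\end{equation}

\begin{definition}
The grading of a strand diagram is
\[\gr(S,T,\phi)=\lambda^{\inv\phi}\,\theta(S,T).\]
\end{definition}

By \eqref{eq:theta}, strand diagrams satisfy both rules in Theorem~\ref{thm:alg}. It remains to show that all the diagrams in a generator have the same grading.

\subsection{A computation in the collar}\label{sub:collar}
The following computation will also be used for the modules. Let $(S_1,T_1),\dots,(S_l,T_l)$ be pairs of sections of the same size, with $M(T_j)=M(S_{j+1})$. Let $\eta_j$ be the class with boundary $T_j-S_j$, and put
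\begin{equation}\label{eq:kappa}
\kappa=\sum_{i<j}L(\eta_i,\eta_j)-\sum_jm(S_j,\eta_j).
\end{equation}
Let $w$ be the field on $F\times[0,l]$ given on $F\times[j-1,j]$ by the three-stage path defining $\theta(S_j,T_j)$. Let $w'$ be any of the fields $v_\bs$, independent of $t$. For $t\in[j-1,j]$, let $S_j(t)$ be the moving set, held at $S_j$ in the first stage and at $T_j$ in the last.

Our surface is $R=J\times[0,l]$, at height $u=0$ and oriented by $(\partial_t,\partial_y)$. There are two kinds of walls.
\begin{itemize}
\item The \emph{lower walls} are the discs $(K_i\cap\{f\le3/2\})\times[0,l]$. Their feet form $\pts\times[0,l]$. Both fields are tangent to them.
\item For each $j$ and each point $c(t)$ of $S_j(t)$, there is an \emph{upper wall} $\{y=c(t),\ 0\le u\le4,\ j-1\le t\le j\}$. Along it both fields lie in the plane spanned by $\partial_t$ and $v$.
\end{itemize}
On each wall this plane projects to a line in $E$ that contains $\sigma$. Let $q$ be the fourth power of the line. On every foot the line is spanned by $\partial_t$, so $q$ extends over $R$ without zeros as the fourth power of that line.

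Finally, choose classes $b_0,\dots,b_l\in H_1(Z\setminus z,\pts)$ with $b_{j-1}-b_j=\eta_j$. Let $B_R$ be the domain in $R$ whose slice at time $t\in[j-1,j]$ is $b_j$ plus the chain in $J$ with boundary $T_j-S_j(t)$.

\begin{lemma}\label{lem:collar}
The set $\Lambda$ lies in the walls. After a small perturbation of $w$ it is regular and transverse to $R$, and the following hold.
\begin{enumerate}[(a)]
\item Modulo boundaries of 2-chains in the upper walls, $\Lambda-\partial B_R$ is the sum of $b_0\times\{0\}-b_l\times\{l\}$ and a chain in the lower walls.
\item $-\sum_{p\in\Lambda\cap R}\sgn(p)\,n_p(B_R)=\kappa+L(b_0,b_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the sliding bubbles, the fields differ only in the bands, where both are adapted and Lemma~\ref{lem:adapted} applies. In a sliding bubble, $\Lambda$ is the track of the center. By \eqref{eq:bubble}, $d\sigma$ there sends $(\partial_y,\partial_u)$ to $(-2\partial_y,2\partial_t)$, which is a positive basis of $E$. So the track is regular and is oriented by increasing $t$.

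Thus $\Lambda$ runs once along the sliding part of each upper wall, in the direction of increasing $t$. It can enter or leave this wall only through the foot, during the first or last stage. The signs of these intersection points therefore add up to $+1$ in the first stage and to $-1$ in the last. Every point of $\Lambda\cap R$ arises in this way.

Since an upper wall is a disc, the part of $\Lambda$ in it is homologous to the sliding part of its foot plus a chain in $\pts\times[0,l]$. The boundary of $B_R$ consists of the same sliding parts, a chain in $\pts\times[0,l]$, and $b_l\times\{l\}-b_0\times\{0\}$. This proves (a).

The slice of $B_R$ is $b_{j-1}$ in the first stage of the $j$th block and $b_j$ in the last. So the left side of (b) equals
\[
\sum_j\big(m(T_j,b_j)-m(S_j,b_{j-1})\big)=\sum_j\big(L(\eta_j,b_j)-m(S_j,\eta_j)\big).
\]
Substituting $b_j=b_l+\sum_{i>j}\eta_i$ gives $\kappa+L(b_0-b_l,b_l)=\kappa+L(b_0,b_l)$.
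\end{proof}

\begin{prop}\label{prop:loop}
If $\eta_1+\dots+\eta_l=0$, then $\theta(S_1,T_1)\cdots\theta(S_l,T_l)$ is $\lambda^\kappa$ times the identity.
\end{prop}

\begin{proof}
The hypothesis gives $M(T_l)=M(S_1)$. Take $w'=v_{M(S_1)}$ and $b_0=b_l=0$. The chain in the lower walls in Lemma~\ref{lem:collar}(a) is then a cycle. It bounds, because these walls are disjoint discs. So Proposition~\ref{prop:count} applies. Since $q$ has no zeros, Lemma~\ref{lem:collar}(b) gives $n=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $(S,T,\phi)$ and $(S',T',\phi')$ belong to the same generator, with class $\eta$. Apply Proposition~\ref{prop:loop} to the pairs $(S,T)$ and $(T',S')$. Since $L(\eta,\eta)=0$ and the two diagrams have the same value of $\iota$,
\[
\kappa=m(T',\eta)-m(S,\eta)=m(S',\eta)-m(S,\eta)=\inv\phi'-\inv\phi.
\]
Hence $\lambda^{\inv\phi}\theta(S,T)=\lambda^{\inv\phi'}\theta(S',T')$. So $\gr$ is defined on generators, and both rules follow from \eqref{eq:theta}.
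\end{proof}

\section{Grading the modules}\label{sec:mod}

Let $\HH=(\Sigma,\bm\alpha,\bm\beta,z)$ be a bordered Heegaard diagram for $Y$, with $\partial\Sigma=Z$ and $\partial Y=F$. A generator $\xx\subset\bm\alpha\cap\bm\beta$ has one point on each $\beta$-circle, one on each $\alpha$-circle, and at most one on each of the $2k$ $\alpha$-arcs. Let $o(\xx)\subset[2k]$ be the set of occupied arcs; it has $k$ elements. The idempotent of $\xx$ is $o(\xx)$ in $\CFA(Y)$ and $[2k]\setminus o(\xx)$ in $\CFD(Y)$.

\subsection{The set $S(Y)$}\label{sub:set}
Let $S(Y)$ be the set of homotopy classes of nonvanishing fields on $Y$ that restrict to some $v_\bs$ with $|\bs|=k$, where $\partial_t$ is the outward normal. The groupoid $G(F)$ acts on the right by attaching $F\times[0,1]$ along $F\times\{0\}$.

The groupoid $G(-F)$ acts on the left by attaching $(-F)\times[0,1]$ along $(-F)\times\{1\}$. In this collar $\partial_t$ points into $Y$, so the field $v_\bs$ of $F$ is the field $v_{[2k]\setminus\bs}$ of $-F$. On the basepoint disc this uses the invariance of the basepoint ball under a half turn.

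\subsection{The vector field of a generator}\label{sub:field}
Choose a Morse function $h$ on $Y$ compatible with $\HH$, as in~\cite[Ch.~4]{lot}. Thus $\Sigma$ is a level set of $h$, and the gradient is tangent to $F$ and induces the flow of \S\ref{sub:groupoid} on it. The minimum and maximum lie on $F$, and the $p_i$ are critical points of index one. We orient $\Sigma$ so that the gradient is positively transverse to it.

The \emph{$\alpha$-walls} are the parts below $\Sigma$ of the unstable manifolds of the index one points. The \emph{$\beta$-walls} are the parts above $\Sigma$ of the stable manifolds of the index two points. They are discs whose feet are the $\alpha$- and $\beta$-curves. Fix tubular neighborhoods of them, extending slightly past $\Sigma$, with normal coordinates $y$ for the $\alpha$-walls and $x$ for the $\beta$-walls. The coordinate $y$ extends the $y_i$, and $(x,y)$ are coordinates on a square in $\Sigma$ around each crossing.

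Following~\cite{gh,hr}, choose a gradient-like field that has the form $(x,-y,1-2u^2)$ on a unit ball around the trajectory through each point of $\xx$, with $\Sigma=\{u=0\}$. Replace it on this ball by
\begin{equation}\label{eq:ball}
(x,\,-y,\,2x^2+2y^2-1).
\end{equation}
If the trajectory starts at $p_i\in F$, the ball is truncated to $u\ge-1/\sqrt2$. If $i\notin o(\xx)$, make the same replacement near $p_i$ on the complementary cap $u\le-1/\sqrt2$. Around the trajectory through $z$, use half of the basepoint ball. Call the result $v_\xx$.

On the plane $u=-1/\sqrt2$, the field \eqref{eq:ball} points out of the truncated ball and into the cap. Hence $v_\xx|_F=v_{o(\xx)}$, with the bump functions $\varphi_i=\max(0,1-2x^2-2y^2)$. We define
\[\gr(\xx)=[v_\xx]\in S(Y).\]

On the neighborhood of a wall, we take the gradient-like field to be the sum of a field on the wall and $-y\partial_y$ or $x\partial_x$. The field on the wall may depend on $\xx$. We take the balls and caps inside these neighborhoods, using the fixed coordinate $y$ below $\Sigma$ and the fixed coordinate $x$ above $\Sigma$. Since \eqref{eq:ball} changes only the third component, $v_\xx$ has the following properties.
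\begin{enumerate}[(V1)]
\item It is adapted to the walls: $dy(v_\xx)=-y$ near the $\alpha$-walls and $dx(v_\xx)=x$ near the $\beta$-walls.
\item It is independent of $\xx$ on the basepoint half-ball. Outside this half-ball and the neighborhoods of the walls, $dh(v_\xx)>0$.
\item Along $\Sigma$, away from the basepoint, it is positively transverse outside the open unit discs around the points of $\xx$. On each square it has the form $(x,-y,\zeta)$, and $\zeta<0$ at the points of $\xx$.
\end{enumerate}

\subsection{Domains and gradings}\label{sub:index}
A class $B\in\pi_2(\xx,\yy)$ is a domain in $\Sigma$ with multiplicity zero at $z$, whose boundary $\partial^\alpha B+\partial^\beta B+\partial^\partial B$ lies in $\bm\alpha\cup\bm\beta\cup Z$ and satisfies $\partial(\partial^\beta B)=\xx-\yy$. The Euler measure $e$ is additive, and on a region it is the Euler characteristic minus a quarter of the number of corners. Put
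\[
n_\xx(B)=\sum_{p\in\xx}n_p(B),\qquad \mu(B)=e(B)+n_\xx(B)+n_\yy(B).
\]

\begin{prop}\label{prop:index}
Let $B\in\pi_2(\xx,\yy)$. Let $a_1,\dots,a_l$ be generators of $\A(F)$ or of $\A(-F)$, where $l\ge0$ and consecutive idempotents match. Suppose that $\sum_j[a_j]$ has the same multiplicities as $B$ along $\partial\Sigma$.
\begin{enumerate}[(a)]
\item If the $a_j$ lie in $\A(F)$ and the initial idempotent is $o(\xx)$, then
\[
\gr(\xx)\gr(a_1)\cdots\gr(a_l)=\lambda^{\iota(a_1,\dots,a_l)+\mu(B)}\gr(\yy).
\]
\item If the $a_j$ lie in $\A(-F)$ and the final idempotent is $[2k]\setminus o(\yy)$, then
\[
\gr(a_1)\cdots\gr(a_l)\gr(\yy)=\lambda^{\iota(a_1,\dots,a_l)-\mu(B)}\gr(\xx).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We prove (a) in three steps and then indicate the substitutions that give (b).

Choose a diagram $(S_j,T_j,\phi_j)$ in each $a_j$. On $X=Y\cup(F\times[0,l])$, let $w$ be $v_\xx$ followed by the field of \S\ref{sub:collar}. Let $w'$ be $v_\yy$ followed by the constant field $v_{o(\yy)}$. They agree on $\partial X$, since $M_*\partial(\partial^\partial B)=o(\yy)-o(\xx)$. By \eqref{eq:iota} and \eqref{eq:kappa}, $\iota(a_1,\dots,a_l)=\kappa+\sum_j\inv\phi_j$. So we must show that
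\begin{equation}\label{eq:goal}
[w]=\lambda^{\mu(B)+\kappa}[w'].
\end{equation}
We apply Proposition~\ref{prop:count} to the surface $\Sigma\cup R$ and the domain $B+B_R$, where $b_0=\partial^\partial B$ and $b_l=0$. The walls are the $\beta$-walls, the upper walls, and the $\alpha$-walls prolonged by the lower walls. The prolonged $\alpha$-walls are still disjoint discs.

\smallskip
\textsc{Step 1}: The link and its spanning chain.

By (V1), (V2) and Lemmas~\ref{lem:adapted} and~\ref{lem:collar}, $\Lambda$ lies in the walls and may be assumed regular and transverse to $R$. By (V3), it meets $\Sigma$ exactly at the points that belong to just one of $\xx$ and $\yy$. On $\Sigma$ near such a point, write $w=(x,-y,\zeta)$ and $w'=(x,-y,\zeta')$. Projecting along $w'$ identifies $E$ with $T\Sigma$, and
\[
\sigma=(1-\zeta/\zeta')\,(x,-y),\qquad \zeta/\zeta'<0.
\]
The identification preserves orientation if $\zeta'>0$ and reverses it if $\zeta'<0$. So the intersection is transverse, with sign $-1$ on $\xx\setminus\yy$ and $+1$ on $\yy\setminus\xx$. Therefore
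\begin{equation}\label{eq:punct}
-\sum_{p\in\Lambda\cap\Sigma}\sgn(p)\,n_p(B)=n_\xx(B)-n_\yy(B).
\end{equation}

It also follows that the part of $\Lambda$ in the $\beta$-walls has boundary $\xx-\yy$. So it is homologous to $\partial^\beta B$ in these discs. Together with Lemma~\ref{lem:collar}(a), this shows that $\Lambda-\partial(B+B_R)$ is homologous, within the walls, to a chain in the prolonged $\alpha$-walls. That chain is a cycle, so it bounds there. Thus $\Lambda=\partial(B+B_R+C')$ with $C'$ in the walls.

\smallskip
\textsc{Step 2}: The section $q$.

In the collar, take $q$ from \S\ref{sub:collar}. On an $\alpha$- or $\beta$-wall $W$, both fields are tangent to $W$, so $\sigma$ lies in the line $TW/\R w'\subset E$. Let $q$ be the fourth power of this line. We have to extend $q$ over $\Sigma$. The region containing $z$ has multiplicity zero and can be ignored.

Give $\Sigma$ a metric that is Euclidean on the squares, and in which the $\alpha$-arcs are perpendicular to $Z$. Let $q_0$ be a section of $T\Sigma^{\otimes4}$ that is the fourth power of the tangent line along $\bm\alpha\cup\bm\beta\cup Z$, is constant on the squares, and has finitely many zeros. By the Poincar\'e--Hopf theorem, $q_0(B)=4e(B)$.

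Around each point of $\yy$, remove an annulus $\delta^2<x^2+y^2<1$, with $\delta$ small. By (V3), $w'$ is transverse to the rest of $\Sigma$, so there we identify $E$ with $T\Sigma$, including its metric. Set $q=q_0$ there. This agrees with the definitions on the walls and on $R$.

Now extend $q$ over a quadrant of one of the annuli. Let $\nu$ be the image of $\partial_u$ in $E$. It has no zeros on the annulus, since $w'=(x,-y,\zeta')$. On the two straight sides it spans the line $TW/\R w'$, so $q$ is a positive multiple of $\nu^4$ there. On the two arcs, $\nu=-(x,-y)/\zeta'$ in $T\Sigma$. This vector makes a clockwise quarter turn as an arc is traversed counterclockwise. Hence $q_0$ makes one positive turn relative to $\nu^4$.

The outer arc thus contributes $+1$ to the number of zeros. On the inner arc, both the direction of travel and the orientation of $E$ are reversed, so it also contributes $+1$. There are two zeros in each quadrant, counted with index, and
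\begin{equation}\label{eq:zeros}
\tfrac14\,q(B+B_R)=e(B)+2n_\yy(B).
\end{equation}

\smallskip
\textsc{Step 3}: The total.

Proposition~\ref{prop:count}, together with \eqref{eq:zeros}, \eqref{eq:punct} and Lemma~\ref{lem:collar}(b), gives the exponent
\[
\big(e(B)+2n_\yy(B)\big)+\big(n_\xx(B)-n_\yy(B)\big)+\kappa=\mu(B)+\kappa.
\]
This proves \eqref{eq:goal}, and hence (a).

For (b), attach $(-F)\times[0,l]$ along its end $t=l$. Exchange $\xx$ and $\yy$, and use $-B\in\pi_2(\yy,\xx)$. In the collar take $b_0=0$ and $b_l=-\sum_j[a_j]$, so that $B_R$ matches $-B$ along $\partial\Sigma$. Steps 1 and 2 do not depend on which end of the collar is attached, and again $L(b_0,b_l)=0$. The exponent is $\mu(-B)+\kappa=-\mu(B)+\kappa$.
\end{proof}

\begin{rmk}
For a closed diagram, the same argument without a collar gives $\widetilde{\gr}(\xx)=\lambda^{\mu(B)}\widetilde{\gr}(\yy)$ whenever $n_z(B)=0$. By Lipshitz's formula~\cite{lip}, $\mu(B)$ is the Maslov index, so this recovers~\cite[Thm.~2.1]{gh}.
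\end{rmk}

\subsection{The gradings on $\CFA$ and $\CFD$}
The operations on both modules count holomorphic curves of index one. We need only the resulting numerical conditions, which come from the index formula and the definitions in~\cite[Chs.~5--7]{lot}.

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
If $\yy$ occurs in $m_{l+1}(\xx,a_1,\dots,a_l)$, then there is a $B\in\pi_2(\xx,\yy)$ with $\partial^\partial B=\sum_j[a_j]$ and
\[
\mu(B)+\iota(a_1,\dots,a_l)+l=1.
\]
By Proposition~\ref{prop:index}(a), $\gr(\yy)=\lambda^{l-1}\gr(\xx)\gr(a_1)\cdots\gr(a_l)$.

On $\CFD(Y)$, put $\gr(a\otimes\xx)=\gr(a)\gr(\xx)$. Each term of $\partial\xx$ has the form $a_1\cdots a_l\otimes\yy$. Here $a_j$ is a generator of $\A(-F)$ whose only non-horizontal strand is the reverse of a Reeb chord $\rho_j$, that is, of a positively oriented arc in $(Z\setminus z,\pts)$. Moreover, there is a $B\in\pi_2(\xx,\yy)$ with $\partial^\partial B=\sum_j\rho_j$ and
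\[
\mu(B)+\frac l2+\sum_{i<j}L(\rho_i,\rho_j)=1.
\]
We have $\iota(a_j)=-1/2$. Reversing the circle and the chords preserves multiplicities and changes the sign of boundaries, so $L([a_i],[a_j])=-L(\rho_i,\rho_j)$. Hence $\iota(a_1,\dots,a_l)-\mu(B)=-1$. By Proposition~\ref{prop:index}(b) and Theorem~\ref{thm:alg}, the term has grading $\lambda^{-1}\gr(\xx)$. The Leibniz rule and Theorem~\ref{thm:alg} give the same conclusion for $\partial(a\otimes\xx)$.
\end{proof}

\section{The pairing theorem}\label{sec:pair}

Let $\HH_1$ and $\HH_2$ be diagrams for $Y_1$ and $Y_2$, where $\partial Y_1=F=-\partial Y_2$. The generators of $\CFA(Y_1)\boxtimes\CFD(Y_2)$ are the elements $\xx_1\otimes\xx_2$ for which $o(\xx_1)$ and $o(\xx_2)$ are complementary. The equivalence $\Phi$ of~\cite[Thm.~1.3]{lot} sends such an element to the generator $\xx_1\cup\xx_2$ of the closed diagram $\HH_1\cup\HH_2$.

Let $S(Y_1)\otimes_{G(F)}S(Y_2)$ be the set of pairs $(\xi_1,\xi_2)\in S(Y_1)\times S(Y_2)$ that agree on $F$, modulo the relation $(\xi_1g,\xi_2)\sim(\xi_1,g\xi_2)$ for $g\in G(F)$.

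\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The pairs $(\xi_1g,\xi_2)$ and $(\xi_1,g\xi_2)$ glue to the same class on $Y_1\cup(F\times[0,1])\cup Y_2$. So $\Psi$ is well defined.

Choose the Morse functions and gradient-like fields of \S\ref{sub:field} to match along $F$. They glue to Morse data for $\HH_1\cup\HH_2$. Each $i\in[2k]$ is occupied by exactly one of $\xx_1$ and $\xx_2$. So at $p_i$ a truncated ball on one side meets a cap on the other, and together they form a full ball carrying the field \eqref{eq:ball}. The two halves of the basepoint ball also fit together. Thus $v_{\xx_1}\cup v_{\xx_2}$ is the field that defines $\widetilde{\gr}(\xx_1\cup\xx_2)$ in~\cite[\S2.1]{gh}.
\end{proof}

\end{document}
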